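# DETERMINING THE WEAK PHASE γ FROM CHARGED B DECAYS WITH BROKEN FLAVOR SYMMETRY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The weak phase $\gamma$ is shown to follow from CP asymmetries and CP-violating phase differences in two charmless $B^\pm$ decays related by $d\leftrightarrow s$, such as $B^+\to K^+\pi^-\pi^+$ and $B^+\to\pi^+K^-K^+$. The only hadronic input is that corresponding components of the two decays have tree-to-penguin ratios of equal magnitude. Normalizations and strong phases may violate flavor SU(3) by any amount, independently for each component, and no annihilation, rescattering or electroweak penguin term is dropped. Four generic components fix $\gamma$ modulo $\pi$. If the relative strong phases also agree, products of amplitudes obey a quadrangle relation, and two components give $\sin^2\gamma$ in closed form. The error caused by unequal ratios is calculated to first order. For suitable components it is the smallest that any U-spin analysis of $B^\pm$ decays can have.

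## I. INTRODUCTION

The phase $\gamma$ of the Cabibbo-Kobayashi-Maskawa (CKM) matrix is measured in $B\to DK$ decays with negligible theoretical error [1]. A second determination, from charmless decays, tests whether penguin amplitudes carry the phases predicted for them. Charged $B$ mesons suit this purpose because they require neither tagging nor decay-time measurements. The difficulty is that hadronic amplitudes must be eliminated using a badly broken flavor symmetry.

Gronau and Rosner [2] obtained $\gamma$ by comparing the SU(3) quadrangle

$$
A(\pi^0K^+)+\sqrt2\,A(\pi^+K^0)=\sqrt3\,[\cos\theta_\eta\,A(\eta K^+)+\sin\theta_\eta\,A(\eta'K^+)] \tag{1}
$$

with its charge conjugate. They assumed nonet symmetry, neglected annihilation, assigned a single weak phase to the penguin terms, and took the size of a tree amplitude from $B^+\to\pi^+\pi^0$.

Several of these assumptions have since been removed. Neubert and Rosner [3] replaced the $\eta$ and $\eta'$ modes by an SU(3) relation between electroweak penguin and tree amplitudes. Rescattering in that method was treated in Ref. [4], and the same relation underlies several Dalitz-plot methods [5,6]. Atwood and Soni [7] used interfering helicity amplitudes to fix the relative phase of $B^+$ and $B^-$ decays, with a pure penguin mode as normalization. Soni and Suprun [8] dispensed with all dynamical approximations by fitting complete U-spin multiplets. All these methods still apply the symmetry to the sizes or the strong phases of amplitudes, and its accuracy for these is in dispute [9].

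Less is needed for neutral mesons. Fleischer [10] showed that the time-dependent asymmetries of $B_d\to\pi^+\pi^-$ and $B_s\to K^+K^-$ give $\gamma$ if the two penguin-to-tree ratios merely have equal magnitude. (Ref. [11] extends his U-spin strategy to neutral three-body decays.) His method relies on mixing to measure the phase between an amplitude and its CP conjugate. That phase is unobservable for $B^\pm$.

We show here that Fleischer's assumption is nevertheless sufficient for charged decays. Table I compares this result with earlier ones. The starting point is a quadrangle whose sides are *products* of a $|\Delta S|=1$ amplitude $A'$ and its $\Delta S=0$ partner $A$. In a suitable phase convention it reads

$$
A'A+\bar A'\bar A=\kappa\,(A'\bar A+\bar A'A),\qquad \kappa\equiv\sqrt{1-\sin^22\theta\,\sin^2\gamma}, \tag{2}
$$

where bars denote $B^-$ decays and $\theta$ is the Cabibbo angle. Unlike (1), this relation survives multiplication of either decay by an arbitrary CP-conserving complex factor.

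**Table I.** Inputs to some determinations of $\gamma$ from charmless decays.

| Method | $B^\pm$ suffice | Dynamical input | Symmetry used for normalizations | Symmetry used for strong phases |
|---|---|---|---|---|
| Refs. [2,3,7] | yes | yes | yes | yes |
| Ref. [8] | yes | no | yes | yes |
| Ref. [10] | no | no | no | no |
| Sec. III B | yes | no | no | yes |
| Sec. III C | yes | no | no | no |

Sec. II defines the observables and states the assumption. In Sec. III we derive (2), solve it for $\gamma$, and then let the strong phases differ. Sec. IV treats the remaining symmetry breaking and the choice of final states, and Sec. V summarizes. The uniqueness proof is in an Appendix.

## II. NOTATION, AMPLITUDES AND ASSUMPTIONS

### A. Components and observables

Consider two $B^+$ decays whose final states are interchanged by $d\leftrightarrow s$. Primes denote the $|\Delta S|=1$ decay. Each decay has several interfering *components* $f=1,\dots,n$, also paired by $d\leftrightarrow s$. A component may be a resonance, a partial wave at a given mass, a transversity amplitude, or a point of a Dalitz plot. Conjugate states are defined so that $\bar A_f=A_f$ in the absence of weak phases.

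We use only the ratios and asymmetries

$$
z_f\equiv\frac{\bar A_f}{A_f},\qquad a_f\equiv\frac{|z_f|^2-1}{|z_f|^2+1}, \tag{3}
$$

and their primed counterparts. Amplitudes are taken to be nonzero unless stated otherwise.

An amplitude analysis measures the $a_f$ and the phase differences $\arg(z_f/z_g)$. We suppose that any ambiguities internal to that analysis have been resolved. The data are therefore the complex numbers

$$
Z'_f=\zeta'z'_f,\qquad Z_f=\zeta z_f,\qquad |\zeta'|=|\zeta|=1, \tag{4}
$$

where $\zeta'$ and $\zeta$ are unknown but independent of $f$.

### B. Decomposition of amplitudes

CKM unitarity allows one to write, for each component,

$$
A'=V_{ub}^*V_{us}T'+V_{cb}^*V_{cs}P',\qquad A=V_{ub}^*V_{ud}T+V_{cb}^*V_{cd}P. \tag{5}
$$

Here $T$ and $P$ are complete matrix elements, including all topologies and final-state interactions. In the standard parametrization of the CKM matrix, with $\theta=\theta_{12}$, define

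$$
t\equiv s_{13}c_{13}(T-s_{23}^2P),\qquad p\equiv s_{23}c_{23}c_{13}P, \tag{6}
$$

and similarly $t'$ and $p'$. Substitution gives

$$
A'=t'e^{i\gamma}\sin\theta+p'\cos\theta,\qquad A=te^{i\gamma}\cos\theta-p\sin\theta . \tag{7}
$$

The $B^-$ amplitudes follow from $\gamma\to-\gamma$. Eq. (7) is exact if $\gamma$ is read as the standard phase $\delta$, from which the unitarity-triangle angle differs by about $0.04^\circ$. We assume $\sin\gamma\ne0$.

The tree-to-penguin ratios $r'\equiv t'/p'$ and $r\equiv t/p$ are found by forming $A-\bar A$ and $e^{i\gamma}\bar A-e^{-i\gamma}A$:

$$
r'=\cot\theta\;v(z'),\qquad r=-\tan\theta\;v(z),\qquad v(z)\equiv\frac{1-z}{ze^{i\gamma}-e^{-i\gamma}} . \tag{8}
$$

The rate differences are

$$
|\bar A'|^2-|A'|^2=2\sin2\theta\sin\gamma\,|p'|^2\,{\rm Im}\,r',\qquad
|\bar A|^2-|A|^2=-2\sin2\theta\sin\gamma\,|p|^2\,{\rm Im}\,r. \tag{9}
$$

### C. Assumption about amplitudes

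Exact U spin gives $t'_f=t_f$ and $p'_f=p_f$, with electroweak penguins included because $d$ and $s$ have the same charge [10,12]. These are four real conditions for each component. We keep only one:

$$
|r'_f|=|r_f| . \tag{10}
$$

Decay constants, form factors and line shapes which multiply $t$ and $p$ alike cancel in (10), and all strong phases are left free. This last condition cannot simply be dropped, since (8) supplies values of $r'_f$ and $r_f$ for any $\gamma$.

The freedom in the phases may well be needed. For $B_s\to K^+K^-$ and $B_d\to\pi^+\pi^-$, Ref. [13] finds that the magnitudes of the two penguin-to-tree ratios are in the proportion $1.03\pm0.25$, while their phases differ by $(32\pm14)^\circ$.

We first treat the more restrictive case

$$
r'_f=r_f, \tag{11}
$$

which still allows $(t'_f,p'_f)=g_f\,(t_f,p_f)$ with arbitrary complex $g_f$.

## III. QUADRANGLE RELATION AND DETERMINATION OF γ

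### A. The case of equal strong phases

Equating the two expressions in (8) and clearing denominators, we obtain

$$
\cos^2\theta\,(A'-\bar A')(e^{i\gamma}\bar A-e^{-i\gamma}A)+\sin^2\theta\,(A-\bar A)(e^{i\gamma}\bar A'-e^{-i\gamma}A')=0,
$$

or

$$
e^{-i\gamma}A'A+e^{i\gamma}\bar A'\bar A=k\,A'\bar A+k^*\bar A'A,\qquad k\equiv\cos\gamma+i\cos2\theta\sin\gamma . \tag{12}
$$

Write $k=\kappa e^{i\psi}$, where $0<\kappa<1$ is given in (2), and set $x\equiv e^{i(\gamma-\psi)}z'$ and $y\equiv e^{i(\gamma+\psi)}z$. These rephasings are common to all components and can be absorbed in $\zeta'$ and $\zeta$. Then

$$
1+xy=\kappa(x+y),\qquad\text{i.e.,}\qquad y=\frac{\kappa x-1}{x-\kappa}, \tag{13}
$$

which is the quadrangle (2). One Möbius transformation, containing no hadronic parameter, thus maps the CP violation in each $|\Delta S|=1$ component onto that in its partner.

### B. Closed form for γ

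Take two components. With $\Delta\equiv\arg(Z_2/Z_1)$, define the observable

$$
W\equiv\frac{|Z_1|-|Z_2|e^{i\Delta}}{1-|Z_1||Z_2|e^{i\Delta}}, \tag{14}
$$

and define $W'$ in the same way. Let $a$ and $a'$ be the asymmetries of component 1, with $\rho\equiv\sqrt{1-a^2}$ and $\rho'\equiv\sqrt{1-a'^2}$.

*If (11) holds, $a'\ne0$, and $W'\neq0,\infty$, then $W/W'$ is a pure phase $e^{i\Theta}$, and*

$$
\sin^22\theta\,\sin^2\gamma=\frac{-2aa'}{1-aa'-\rho\rho'\cos\Theta}. \tag{15}
$$

The condition on $W'$ says only that $r_2$ differs from $r_1$ and $r_1^*$. The equality $|W|=|W'|$ is a test of (11) which does not involve $\gamma$.

To prove these statements, note that

$$
W=\frac{|y_1|}{y_1}\,\frac{y_1-y_2}{1-y_1^*y_2},
$$

with the same expression for $W'$ in terms of $x$. From (13),

$$
y_1-y_2=\frac{(1-\kappa^2)(x_1-x_2)}{(x_1-\kappa)(x_2-\kappa)},\qquad
1-y_1^*y_2=-\frac{(1-\kappa^2)(1-x_1^*x_2)}{(x_1^*-\kappa)(x_2-\kappa)} .
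$$

The second component therefore cancels in the ratio:

$$
\frac{W}{W'}=\frac{|y_1|}{|x_1|}\,\frac{x_1(x_1^*-\kappa)}{1-\kappa x_1}. \tag{16}
$$

By (13) this has unit modulus.

Now put $\mu\equiv|x_1|^2$, $R\equiv{\rm Re}\,x_1$, $N\equiv|\kappa x_1-1|^2$ and $L\equiv|x_1-\kappa|^2$, so that $|y_1|^2=N/L$. Then

$$
S\equiv N+L=(1+\kappa^2)(1+\mu)-4\kappa R,\qquad N-L=(1-\kappa^2)(1-\mu),
$$

$$
a'=\frac{\mu-1}{\mu+1},\qquad a=\frac{N-L}{S},\qquad \rho\rho'=\frac{4\sqrt{\mu NL}}{(1+\mu)S}.
$$

The real part of (16) is

$$
\cos\Theta=\frac{\mu(1+\kappa^2)-\kappa(1+\mu)R}{\sqrt{\mu NL}} .
$$

Combining these expressions gives

$$
-aa'=(1-\kappa^2)\frac{(1-\mu)^2}{(1+\mu)S},\qquad
1-\rho\rho'\cos\Theta=(1+\kappa^2)\frac{(1-\mu)^2}{(1+\mu)S}. \tag{17}
$$

Twice the first quantity divided by the sum of the two is $1-\kappa^2$, which proves (15).

Two further consequences of (11) reduce the experimental input.

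*Rates alone.* The right side of (16) defines $\Theta$ even when only one component is measured. Since $|\cos\Theta|\le1$, any single pair with $a'\neq0$ obeys

$$
\frac{2|aa'|}{1+|aa'|+\rho\rho'}\le\sin^22\theta\,\sin^2\gamma\le\frac{2|aa'|}{1+|aa'|-\rho\rho'} . \tag{18}
$$

This applies, for example, to $B^+\to\pi^+K^0$ and $B^+\to K^+\bar K^0$. If exactly one of $A$ and $\bar A$ vanishes at some point of a Dalitz plot, the two bounds meet. At that point (2) gives $\sin^22\theta\sin^2\gamma=2|a'|/(1+|a'|)$, with no phase measurement.

*Unknown $B^+/B^-$ normalization.* Production asymmetries, and detection asymmetries common to all components, make $|\zeta|$ and $|\zeta'|$ unknown. Then $x_f=\alpha Z'_f$ and $y_f=\beta Z_f$ with unknown complex $\alpha$ and $\beta$. For three components with distinct $Z'_f$, form the $3\times4$ matrix with rows $(1,\,Z'_fZ_f,\,Z'_f,\,Z_f)$. By (13) it annihilates $(1,\,\alpha\beta,\,-\kappa\alpha,\,-\kappa\beta)$.

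This null vector is unique up to scale. Indeed, any relation $n_1+n_2xy+n_3x+n_4y=0$ becomes, by (13), a quadratic equation in $x$ with three distinct roots. Its coefficients must vanish, which gives $n_2=n_1$ and $n_3=n_4=-\kappa n_1$. The null vector is thus proportional to $(D_1,-D_2,D_3,-D_4)$, where $D_j$ is the minor omitting column $j$, and

$$
\sin^22\theta\,\sin^2\gamma=1-\frac{D_3D_4}{D_1D_2}. \tag{19}
$$

Eq. (19) holds even if all direct asymmetries vanish.

### C. General strong phases

We now assume only (10). With $\omega\equiv e^{-2i\gamma}$, Eqs. (4) and (8) give one real equation for each component:

$$
\cos^2\theta\;|Z'_f-\zeta'|\,|Z_f-\omega\zeta|=\sin^2\theta\;|Z_f-\zeta|\,|Z'_f-\omega\zeta'| . \tag{20}
$$

All hadronic quantities have disappeared. The three unknown phases $\zeta'$, $\zeta$ and $\omega$ are the same for every $f$, so additional components can supply the information that mixing supplies for neutral mesons.

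Counting equations is not enough to establish this, because a change of weak phase can often be absorbed in a redefinition of amplitudes [14]. The Appendix proves the following statement, which is our main result.

*Suppose that (10) holds for $n\ge4$ components. For all values of $(|r_f|,\arg r_f,\arg r'_f)$ outside a set of measure zero, Eqs. (20) have exactly one solution with $|\zeta'|=|\zeta|=|\omega|=1$. They therefore determine $\gamma$ modulo $\pi$. In the special case $r'_f=r_f$, for almost all $r_f$, every such solution has the true value of $\sin^2\gamma$.*

No expansion in symmetry breaking is made. The last sentence shows that the method also works when the phases happen to agree, without this being assumed in the analysis.

### D. Discrete ambiguities

The replacement $\gamma\to\gamma+\pi$ is equivalent to reversing the signs of all $t$ and $t'$. It cannot be resolved without dynamical input.

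When U spin is exact, no analysis of $B^\pm$ decays based on U spin alone can find more than $\sin^2\gamma$. To see this, set $t'=t$ and $p'=p$ in (7), which gives

$$
\begin{pmatrix}\bar A'\\ \bar A\end{pmatrix}=U\begin{pmatrix}A'\\ A\end{pmatrix},\qquad
U=O\begin{pmatrix}1&0\\0&e^{-2i\gamma}\end{pmatrix}O^T,\qquad
O=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}. \tag{21}
$$

The unitarity of $U$ is the known statement that the two rate differences are equal and opposite [12]. The freedom to rotate $d$ into $s$ has also been used to derive rate sum rules in Ref. [15].

The off-diagonal elements of $U$ have modulus $|\sin2\theta\sin\gamma|$. Two unitary $2\times2$ matrices whose elements have equal moduli differ only by phases of rows and columns. Here these are unobservable phases between states of different charge or strangeness. Any pair $(\tilde\theta,\tilde\gamma)$ with

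$$
|\sin2\tilde\theta\,\sin\tilde\gamma|=|\sin2\theta\,\sin\gamma| \tag{22}
$$

therefore reproduces every rate and interference term. The new amplitudes $\tilde t,\tilde p$ are linear combinations of $t,p$ with coefficients independent of the final state, so they obey all the same U-spin relations.

Taking $\tilde\theta=\theta$ proves the assertion. Unequal strong phases generically remove the solution $\pi-\gamma$ of (20), but it remains an approximate solution when the phase differences are small.

## IV. PRACTICAL CONSIDERATIONS

### A. Residual SU(3) breaking

Suppose that (10) fails by $\epsilon_f\equiv\ln|r'_f/r_f|$. We calculate the resulting shift of $\gamma$ to first order about $r'_f=r_f$.

Write $\zeta=e^{i\phi}$. The inverse of $v(z)$ is $z=(1+ve^{-i\gamma})/(1+ve^{i\gamma})$, and at fixed data $d\ln z=-i\,d\phi$. Differentiating, and defining $d\chi\equiv(d\phi-d\gamma)/2$, we find

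$$
\sin\gamma\;d\ln v=\tfrac12(v^{-1}-v)\,d\gamma+(v^{-1}+2\cos\gamma+v)\,d\chi . \tag{23}
$$

Let $\tau\equiv\tan\theta$, $m_f\equiv{\rm Re}\,r_f$ and $\ell_f\equiv{\rm Re}(1/r_f)$. We have $v=\tau r_f$ in the primed decay and $v=-r_f/\tau$ in the unprimed one. Subtracting the real parts of (23) for the two decays gives

$$
\sin\gamma\;d\ln\left|\frac{r'_f}{r_f}\right|=\frac{\ell_f-m_f}{\sin2\theta}\,d\gamma+\Big(\frac{\ell_f}{\tau}+2\cos\gamma+\tau m_f\Big)d\chi'+\Big(\tau\ell_f-2\cos\gamma+\frac{m_f}{\tau}\Big)d\chi . \tag{24}
$$

For three components the determinant of this system is a nonzero constant times $\cos\gamma\,\det(1,m_f,\ell_f)$. If $\cos\gamma\ne0$ and the three points $(m_f,\ell_f)$ are not collinear, the true solution of (20) is therefore isolated and depends smoothly on the data.

Define weights $w_f$ by

$$
\sum_fw_f=1,\qquad \sum_fw_fm_f=-\sum_fw_f\ell_f=\cos\gamma\tan2\theta . \tag{25}
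$$

Since $1/\tau-\tau=2\cot2\theta$, both $d\chi'$ and $d\chi$ cancel in the weighted sum of (24). Imposing (10) on the data requires $d\ln|r'_f/r_f|=-\epsilon_f$. The extracted value is thus shifted by

$$
\frac{\delta\sin\gamma}{\sin\gamma}=\frac{\cos2\theta}{2}\sum_fw_f\,\epsilon_f\simeq0.45\sum_fw_f\,\epsilon_f . \tag{26}
$$

Every higher-order correction contains a factor $\epsilon_f$, because the solution is exact when all $\epsilon_f$ vanish.

The weights can be calculated from the fitted $r_f$. If they are non-negative and $|\epsilon_f|\le\epsilon$, the fractional error is at most $\frac12\epsilon\cos2\theta$. Such configurations exist: for the illustrative values $r_f=2e^{i\pi/3},\ \frac12e^{2i\pi/3},\ i$ and $\gamma=65^\circ$, the weights are about $0.275$, $0.275$ and $0.45$. A 10% violation of (10) then shifts $\gamma$ by at most about $5.5^\circ$ at this order.

In Ref. [2], by comparison, $\sin\gamma$ is inversely proportional to the assumed size of a tree amplitude. An error in that size enters with unit coefficient, in addition to the error from the breaking of (1).

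### B. A limit on all U-spin methods

The coefficient $\frac12\cos2\theta$ cannot be reduced. Start with U-spin symmetric amplitudes, choose $\tilde\theta$ by $\tan^2\tilde\theta=e^{\pm\epsilon}\tan^2\theta$, and choose $\tilde\gamma$ by (22). This is possible for small $\epsilon$ when $|\sin\gamma|<1$. By Sec. III D, all observables are unchanged.

The new amplitudes can be put in the form (7) with the physical Cabibbo angle and the weak phase $\tilde\gamma$, by taking

$$
t'=\frac{\sin\tilde\theta}{\sin\theta}\,\tilde t,\qquad p'=\frac{\cos\tilde\theta}{\cos\theta}\,\tilde p,\qquad
t=\frac{\cos\tilde\theta}{\cos\theta}\,\tilde t,\qquad p=\frac{\sin\tilde\theta}{\sin\theta}\,\tilde p . \tag{27}
$$

They describe U-spin breaking of order $\epsilon$, with $\epsilon_f=\pm\epsilon$ for every component. Eq. (22) gives

$$
\ln|\sin\tilde\gamma|=\ln|\sin\gamma|\mp\tfrac12\epsilon\cos2\theta+O(\epsilon^2). \tag{28}
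$$

The two signs yield identical data. Any procedure must therefore misjudge $\ln|\sin\gamma|$ by at least $\frac12\epsilon\cos2\theta$, to first order, for one of them.

This limit holds for any set of $B^\pm$ decays analyzed with U spin as the only hadronic input, including the two-body fits of Ref. [8]. Eq. (26) attains it when the weights are non-negative. Methods with other input, such as the electroweak penguin relation of Ref. [3], are not covered by the argument.

### C. Choice of final states

In $B^+\to K^+\pi^-\pi^+$ and $B^+\to\pi^+K^-K^+$ all final particles are charged. Each $K^+\pi^-$ partial wave of the first decay is paired with the same $\pi^+K^-$ wave of the second. Possible components are the $K^*(892)$, the $K_2^*(1430)$, and the $S$ wave at several masses. The $\rho^0$ and $f_2$ cannot serve as single components, since $d\leftrightarrow s$ does not map them onto single resonances.

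Other candidates are the pair $B^+\to K^+K^+K^-$ and $B^+\to\pi^+\pi^+\pi^-$, and, for Eqs. (15) and (19), the transversity amplitudes of $B^+\to K^{*0}\rho^+$ and $B^+\to\bar K^{*0}K^{*+}$.

LHCb has published amplitude analyses of both decays in the first pair [16,17], and the quantities entering (14) are the ones tabulated in Ref. [16]. Its isobar fit gives $a'=-0.038\pm0.010\pm0.018$ for the $K^*(892)$, and $\Delta'=(-7.3\pm2.6\pm4.2)^\circ$ for the $K_0^*(1430)$ relative to it. Neither differs significantly from zero, so we extract no value of $\gamma$.

The $K\pi$ components are all expected to be penguin dominated. If their $r_f$ lie close together, the weights in (26) and the statistical errors will be large. Components with widely different $r_f$ are preferable, and the attainable precision will have to be established in an experimental study.

## V. CONCLUSIONS

We have shown that $\gamma$ can be determined from charmless $B^\pm$ decays using only one of the four real U-spin relations for each component, the equality of the magnitudes of the tree-to-penguin ratios. Four generic components give $\gamma$ modulo $\pi$ through (20), whatever the symmetry breaking in normalizations and strong phases. When the strong phases also agree, two components give the explicit result (15), together with a test of that hypothesis.

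The construction needs no nonet symmetry, no decay constants or form factors, no value of $|V_{ub}/V_{cb}|$, and no estimate of annihilation or electroweak penguin amplitudes. To our knowledge, a determination under the assumption (10) alone has previously required time-dependent $B_d$ and $B_s$ measurements.

The experimental cost is a pair of precise amplitude analyses. A first-order theoretical error remains and is given by (26). For non-negative weights it is as small as U spin permits.

## APPENDIX: UNIQUENESS OF THE SOLUTION

Fix the true values $(\zeta',\zeta,\omega)$, and denote trial values by $q=(\hat\zeta',\hat\zeta,\hat\omega)$. The data $(Z',Z)$ for one component are functions of $h=(|r|,\arg r,\arg r')$. Define

$$
Q(Z,u)\equiv1+|Z|^2-Z/u-Z^*u,
$$

which equals $|Z-u|^2$ when $|u|=1$. The square of (20) is equivalent to $F=0$, where

$$
F(q;h)\equiv\left|\frac{A'A}{p'p}\right|^2\Big[\cos^4\theta\;Q(Z',\hat\zeta')\,Q(Z,\hat\omega\hat\zeta)-\sin^4\theta\;Q(Z,\hat\zeta)\,Q(Z',\hat\omega\hat\zeta')\Big]. \tag{29}
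$$

The prefactor clears the denominators of $Z'$ and $Z$, so $F$ is real-analytic in $h$. It is also a Laurent polynomial in $q$, which we allow to range over $(\mathbb C\setminus\{0\})^3$. Let $E$ be the set of $q$ for which $F(q;h)=0$ for all $h$. It contains the true point.

**1. Four generic components exclude every point outside $E$.** We use a standard dimension count. Let $X_j$ be the algebraic set of solutions of the first $j$ equations. We claim that each irreducible piece of $X_j$ not contained in $E$ has dimension at most $3-j$. This is true for $j=0$.

Assume it for $j$. There are finitely many such pieces, and on each we choose a point outside $E$. At each chosen point $F$ is an analytic function of $h$ which is not identically zero, so it vanishes only on a set of measure zero. If $h_{j+1}$ avoids these sets, the next equation does not vanish identically on any of the pieces, and so lowers the dimension of each. This proves the claim for $j+1$.

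At $j=4$ no such piece remains, so $X_4\subset E$. The set of exceptional $(h_1,\dots,h_4)$ is semialgebraic in the $r_f$ and $r'_f$, hence measurable, and has measure zero by Fubini's theorem. The same argument applies with $h$ restricted to $r'=r$ and $E$ defined for that restricted family.

**2. For independent phases, the only physical point of $E$ is the true one.** Let $q\in E$ have entries of unit modulus. Then $\hat\omega\ne1$, since otherwise $F$ would be proportional to $\cos2\theta\,|Z'-\hat\zeta'|^2|Z-\hat\zeta|^2$, which is not identically zero.

Write $\hat\omega=e^{-2i\hat\gamma}$, and define trial ratios $\hat r'$ and $\hat r$ by using the trial values in (4) and (8). They are Möbius functions of $r'$ and $r$, respectively, with

$$
|\hat r'|=\cot\theta\,\frac{|Z'-\hat\zeta'|}{|Z'-\hat\omega\hat\zeta'|},\qquad
|\hat r|=\tan\theta\,\frac{|Z-\hat\zeta|}{|Z-\hat\omega\hat\zeta|}. \tag{30}
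$$

Membership in $E$ means that $|\hat r'|=|\hat r|$ whenever $|r'|=|r|$. Varying $\arg r'$ alone shows that $|\hat r'|$ is constant on every circle about $r'=0$. The single zero and single pole of $\hat r'$ must then lie at $r'=0$ and $r'=\infty$, in either order.

These two points correspond to $Z'=\zeta'$ and $Z'=\omega\zeta'$. Hence $(\hat\zeta',\hat\omega\hat\zeta')$ equals either $(\zeta',\omega\zeta')$ or $(\omega\zeta',\zeta')$. The same reasoning applies to the unprimed decay. The alternatives give

$$
|\hat r'|=|r'|\ \ \text{or}\ \ \frac{\cot^2\theta}{|r'|},\qquad\qquad
|\hat r|=|r|\ \ \text{or}\ \ \frac{\tan^2\theta}{|r|}.
$$

Since $\tan^2\theta\ne\cot^2\theta$, equality for all $|r'|=|r|$ requires the first alternative in both decays. Thus $q=(\zeta',\zeta,\omega)$.

**3. For equal phases, every physical point of $E$ has the true $\sin^2\gamma$.** Again $\hat\omega\neq1$. Now $\hat r'/\hat r$ is a rational function of the single complex variable $r$. It has unit modulus everywhere, so it is constant.

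For real $r$ both asymmetries vanish. Eq. (9), applied to the trial amplitudes, then shows that $\hat r'$ and $\hat r$ are real, so the constant is $\pm1$. For non-real $r$ the true asymmetries have opposite signs, whereas $\hat r'=-\hat r$ would give them the same sign. Therefore $\hat r'=\hat r$ for all $r$.

The trial amplitudes thus satisfy (11) and produce the same data as the true ones for every $r$. Applying (15) to both sets gives $\sin^2\hat\gamma=\sin^2\gamma$.
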